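\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\ubd}{\mathsf{d}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fol}{F{\o}lner}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sums of $k$ infinite sets without the Kronecker factor]
{Sums of $k$ infinite sets\\ without the Kronecker factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

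\begin{abstract}
We give a short proof that a set of positive upper Banach density in a countably infinite abelian
group contains, for each $k$, a sum $B_1+\dots+B_k$ of infinite sets. This theorem is due to Li and
Su and, independently, to Ackelsberg, Jamneshan and Shalom. From ergodic theory our proof takes only
the mean ergodic theorem and the ergodic decomposition. It needs no spectral theory and no
characteristic factor, not even the Kronecker factor. Their work is done by Lusin's theorem and
Fatou's lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Erd\H{o}s conjectured, and Moreira, Richter and Robertson~\cite{MRR} proved, that a set of natural
numbers of positive density contains the sum of two infinite sets. Kra, Moreira, Richter and
Robertson~\cite{KMRR} extended this to any number of summands, and in their survey~\cite{survey}
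they asked for the same conclusion in other abelian groups. The answer is the following theorem of
Li and Su~\cite{LS}, found independently by Ackelsberg, Jamneshan and Shalom~\cite{AJS}.

\begin{mainthm}
If a subset $A$ of a countably infinite abelian group $\Gamma$ has positive upper Banach density,
then for each $k\ge1$ there are infinite sets $B_1,\dots,B_k\subset\Gamma$ such that
$B_1+\dots+B_k\subset A$.
\end{mainthm}

The purpose of this paper is to give a simpler proof. Both earlier proofs pass to a dynamical
system and then study its algebraic factors: rotations of compact groups in~\cite{LS}, and systems
of finite order in~\cite{AJS}. We show that no such factor is needed. We keep the Erd\H{o}s cubes
of~\cite{KMRR} and, as in~\cite{LS}, build one by adding a dimension at a time. Each step is now a
union bound followed by the passage to a subsequence.

\subsection*{Conventions}
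The group $\Gamma$ is always countably infinite and abelian. Nonempty finite sets
$\Phi_N\subset\Gamma$ form a \emph{\Fol{} sequence} if
$|(\Phi_N+\gamma)\triangle\Phi_N|=o(|\Phi_N|)$ for each $\gamma\in\Gamma$. The \emph{upper Banach
density} $\ubd(A)$ is the supremum of $\limsup_N|A\cap\Phi_N|/|\Phi_N|$ over these sequences. The
symbol $\E_{\gamma\in F}$ denotes the average over a finite set $F$. A \emph{measure} is a Borel
probability measure, and spaces of measures carry the weak$^*$ topology.

\subsection*{Organisation}
Sections~\ref{ss:result} and~\ref{ss:strategy} describe the earlier proofs and the plan of ours.
Sections~\ref{ss:prelim}--\ref{ss:sym} contain known material, with proofs of everything except four
textbook results. The new argument is in Sections~\ref{ss:good} and~\ref{ss:build}.
Section~\ref{ss:proof} concludes the proof, and Section~\ref{ss:comments} says which ideas come from
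where.

\section{Sums of \texorpdfstring{$k$}{k} infinite sets in countable abelian groups}

\subsection{The question and the result}\label{ss:result}

Question~5.14 of~\cite{survey} asks whether positive upper Banach density forces a sum of $k$
infinite sets in an arbitrary countable abelian group. Finite groups must of course be excluded, and
the Main Theorem says that there is no other exception.

\begin{remark}[Previously known proofs]\label{rem:prior}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $k=2$, the argument of~\cite{MRR} was shortened by Host~\cite{Host} and then, for subsets
of $\N$, by Kra, Moreira, Richter and Robertson~\cite{short}. These proofs split a function into an
almost periodic part and a weak mixing part. For a model-theoretic approach to related sumset
theorems, see Martin-Pizarro and Palac\'in~\cite{MPP}.
\item For subsets of $\N$ and all $k$, the proof in~\cite{KMRR} rests on the structure theorem of
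Host and Kra~\cite{HK}.
\item Ackelsberg, Jamneshan and Shalom~\cite[Theorem~B]{AJS} obtain the general case from their
theorem that minimal systems of finite order are uniquely ergodic. This relies on nilspace theory,
and it also yields results on sums from a single set, which we do not treat.
\item Li and Su~\cite[Section~2]{LS} obtain the general case from the Kronecker factors of a
succession of measures on cubes and on their faces. To our knowledge, theirs has been the simplest
proof of the full statement.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}\label{ss:strategy}

\subsubsection*{Erd\H{o}s cubes}
Regard $A$ as a point $a$ of a shift space $X$. The sumset is read off from an Erd\H{o}s cube: a
point $w\in X^{\{0,1\}^k}$ with first vertex $a$ such that, in each direction, the orbit of the lower
face of $w$ accumulates at the upper face. One way to certify this is to exhibit a measure $\lambda$
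on cubes with three properties:
\begin{itemize}
\item opposite faces have the same distribution under $\lambda$;
\item the orbit of $w$ accumulates at every point of $\supp\lambda$;
\item each upper face of $w$ is in the support of the corresponding marginal of $\lambda$.
\end{itemize}

\subsubsection*{Where the difficulty lies}
Write $\nu_y$ for the ergodic component of a point $y$. A random point $z$ for the Host--Kra cubic
measure passes the test above with $\lambda=\nu_z$. But its first vertex is random, whereas we need
the given point $a$, to which almost-everywhere statements do not apply. In~\cite{KMRR} structure
theory is used to make $y\mapsto\nu_y$ continuous and so to reach $a$.

\subsubsection*{The three ideas}
\begin{enumerate}[label=(\roman*)]
\item \textbf{Build two cubes.} Alongside $w$ we build a typical cube $z$ and times $t_n$ with
$T^{t_n}w\to z$. Then $\lambda=\nu_z$ has the first two properties.
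\item \textbf{Lusin's theorem gives enough continuity.} The third property concerns only upper
faces. These do not contain the first vertex, so they can be chosen at random. If at the times
$t_n$ an upper face of $w$ lies in a compact set on which $y\mapsto\nu_y$ is continuous, then it has
the same ergodic component as the corresponding face of $z$.
\item \textbf{A subsequence is enough.} When a random face is added to $w$, the requirements at any
one time $t_n$ hold with probability bounded away from zero. By Fatou's lemma some choice meets them
for infinitely many $n$, and we discard the other times.
\end{enumerate}

\subsection{Notation and standard facts}\label{ss:prelim}

\subsubsection*{Systems}
A \emph{system} is a compact metric space $Y$ on which $\Gamma$ acts by homeomorphisms $T^\gamma$.
Products of systems carry the diagonal action. For $y\in Y$, let $\omega(y)$ be the set of points
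each of whose neighbourhoods contains $T^\gamma y$ for infinitely many $\gamma$. If $\pi$ is a
continuous equivariant map and $z$ is in the orbit closure of $y$, then
\begin{equation}\label{eq:omega}
\pi(\omega(y))\subset\omega(\pi y)\qquad\text{and}\qquad\omega(z)\subset\omega(y).
\end{equation}
The first inclusion is clear. For the second, if the orbit of $z$ visits an open set at times
$\gamma_1,\dots,\gamma_r$ and $T^ty$ is close enough to $z$, then the orbit of $y$ visits it at times
$\gamma_1+t,\dots,\gamma_r+t$.

\subsubsection*{Four classical results}
Let $Y$ be a system and $\rho$ a measure on $Y$. Fix a \Fol{} sequence $(\Phi_N)$ and put
$M_N\phi=\E_{\gamma\in\Phi_N}\phi\circ T^\gamma$.

\smallskip\noindent\emph{The mean ergodic theorem.} If $\rho$ is invariant and $\phi\in L^2(\rho)$,
then $M_N\phi$ converges in $L^2(\rho)$ to the orthogonal projection $P\phi$ of $\phi$ onto the
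invariant functions. If $\rho$ is ergodic, then $P\phi=\int\phi\,d\rho$.

\smallskip\noindent\emph{The ergodic decomposition} (Farrell~\cite{Far}, Varadarajan~\cite{Var}; see
\cite[Theorem~3.3]{KM}). If $Y$ has an invariant measure, then there is a Borel map $y\mapsto\nu_y$
from $Y$ to the ergodic invariant measures on $Y$ such that
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\nu_{T^\gamma y}=\nu_y$ for all $y$ and $\gamma$;
\item\label{E2} for every ergodic $\lambda$, we have $\nu_y=\lambda$ for $\lambda$-a.e.\ $y$;
\item\label{E3} for every invariant $\rho$, we have $\rho=\int\nu_y\,d\rho(y)$.
\end{enumerate}

\smallskip\noindent\emph{Lusin's theorem.} Given a Borel map from $Y$ to a separable metric space and
a Borel set $G\subset Y$ with $\rho(G)>c$, there is a compact $K\subset G$ with $\rho(K)>c$ such that
the restriction of the map to $K$ is continuous.

\smallskip\noindent\emph{Fatou's lemma for sets.} If $S_1,S_2,\dots$ are Borel sets with
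$\rho(S_n)\ge c$, then the points that lie in $S_n$ for infinitely many $n$ form a set of measure at
least $c$.

\subsubsection*{Cubes}
We use the notation of~\cite{LS}. Put $[m]=\{0,1\}^m$, with extreme vertices $\vec0$ and $\vec1$.
When $\eps_i=0$, the neighbour of $\eps$ in direction $i$ is written $\eps+e_i$. For a system $X$ and
$1\le i\le m$, the \emph{lower} and \emph{upper face maps} $L_i,U_i\colon X^{[m]}\to X^{[m-1]}$ are
\[
L_iy=(y_\eps)_{\eps_i=0},\qquad U_iy=(y_\eps)_{\eps_i=1},
\]
where the $i$-th digit is deleted from the indices. We have $X^{[0]}=X$, and the last digit identifies
$X^{[m+1]}$ with $X^{[m]}\times X^{[m]}$. Thus $L_{m+1}(y,x)=y$ and $U_{m+1}(y,x)=x$, while
$L_i(y,x)=(L_iy,L_ix)$ and $U_i(y,x)=(U_iy,U_ix)$ for $i\le m$.

\subsection{The correspondence principle and Erd\H{o}s cubes}\label{ss:corr}

For the rest of the proof, fix $k\ge1$ and $A\subset\Gamma$ with $\ubd(A)>0$. Following
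Furstenberg~\cite{Fur}, let $\Gamma$ act on $\{0,1\}^\Gamma$ by $(T^\gamma x)(\beta)=x(\beta+\gamma)$.
Let $X$ be the orbit closure of $a=1_A$, and let $E$ be the clopen set $\{x\in X:x(0)=1\}$. Take a
\Fol{} sequence $(\Psi_N)$ along which $A$ has positive density, and let $\mu$ be a limit point of the
measures $\E_{\gamma\in\Psi_N}\delta_{T^\gamma a}$. Then $\mu$ is invariant and $\mu(E)>0$. Each
$X^{[m]}$ has an invariant measure, for instance a power of $\mu$, and on each of them we fix a map
$y\mapsto\nu_y$ satisfying \ref{E1}--\ref{E3}.

The next definition and lemma are adapted from~\cite[Section~4]{KMRR}.

\begin{definition}
A point $w\in X^{[m]}$ is an \emph{Erd\H{o}s cube} if $U_iw\in\omega(L_iw)$ for $1\le i\le m$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Suppose that $w\in X^{[k]}$ is an Erd\H{o}s cube, that $w_{\vec0}=a$, and that $T^sw_{\vec1}\in E$ for
some $s\in\Gamma$. Then $A$ contains a sum of $k$ infinite sets.
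\end{lemma}

\begin{proof}
Let $A_\eps=\{\gamma:w_\eps(\gamma)=1\}$, so that $A_{\vec0}=A$ and $s\in A_{\vec1}$. We enlarge
finite sets $B_1,\dots,B_k$ while preserving the inclusions
\begin{equation}\label{eq:greedy}
F_\eps:=s+\sum_{j:\,\eps_j=0}B_j\ \subset\ A_\eps\qquad(\eps\in[k]).
\end{equation}
At the start all $B_j$ are empty. Then $F_{\vec1}=\{s\}$ and the other $F_\eps$ are empty, so
\eqref{eq:greedy} holds.

Assume \eqref{eq:greedy} and fix $i$. The sets $F_{\eps+e_i}\subset A_{\eps+e_i}$ are finite and
$U_iw\in\omega(L_iw)$. Hence infinitely many $\beta$ satisfy $F_{\eps+e_i}+\beta\subset A_\eps$
simultaneously for all $\eps$ with $\eps_i=0$. Add to $B_i$ one such $\beta\notin B_i$. This adds
$F_{\eps+e_i}+\beta$ to $F_\eps$ if $\eps_i=0$ and leaves $F_\eps$ unchanged otherwise, so
\eqref{eq:greedy} survives. Treating every $i$ infinitely often, we obtain infinite sets with
$(s+B_1)+B_2+\dots+B_k\subset A$.
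\end{proof}

\subsection{Face-symmetric measures}\label{ss:sym}

\begin{definition}
A measure $\lambda$ on $X^{[m]}$ is \emph{face-symmetric} if $(L_i)_*\lambda=(U_i)_*\lambda$ for
$1\le i\le m$. An invariant measure $\rho$ on $X^{[m]}$ is \emph{admissible} if $\nu_y$ is
face-symmetric for $\rho$-a.e.\ $y$.
\end{definition}

The measure $\mu$ is admissible, since there is no condition when $m=0$. By~\ref{E2}, so is every
ergodic face-symmetric measure. For an invariant measure $\rho$ on $X^{[m]}$, define a measure on
$X^{[m+1]}$ by
\begin{equation}\label{eq:plus}
\rho^+=\int\delta_y\times\nu_y\,d\rho(y)=\int\nu_y\times\nu_y\,d\rho(y).
\end{equation}
The two integrals agree by \ref{E3} and~\ref{E2}, and the second shows that $\rho^+$ is invariant.
This is the operation by which Host and Kra~\cite{HK} define their cubic measures. We need to know
that it preserves admissibility. This is a form of the known symmetry of those measures
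(\cite[Proposition~3.7]{HK}, \cite[Appendix~A]{BTZ}), and we derive it from the following identity.

\begin{lemma}\label{lem:identity}
Let $\lambda$ be an ergodic measure on a system $Y$, and let $\lambda_\gamma$ be its image under
$y\mapsto(y,T^\gamma y)$. Let $V$ be the linear span of the functions $f\otimes g$ on $Y\times Y$,
where $f,g\colon Y\to\mathbb C$ are continuous. Then, with $P$ and the norm taken in
$L^2(\lambda\times\lambda)$,
\[
\|P\phi\|^2=\lim_{N\to\infty}\E_{\gamma\in\Phi_N}\Big|\int\phi\,d\lambda_\gamma\Big|^2
\qquad(\phi\in V).
\]
\end{lemma}

\begin{proof}
Apply the mean ergodic theorem for $\lambda\times\lambda$ to the formula
\[
\int f\otimes g\,d\lambda_\gamma\cdot\overline{\int f'\otimes g'\,d\lambda_\gamma}
=\int(f\otimes\overline{f'})\cdot\big((g\otimes\overline{g'})\circ T^\gamma\big)\,d(\lambda\times\lambda).
\]
It shows that the limit in the statement exists and defines a Hermitian quadratic form $Q$ on $V$.
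For $\phi=f\otimes\overline f$ it also gives
$Q(\phi)=\int\phi\cdot\overline{P\phi}\,d(\lambda\times\lambda)=\|P\phi\|^2$.

Since $\lambda$ is ergodic,
$\E_{\gamma\in\Phi_N}\int\psi\,d\lambda_\gamma\to\int\psi\,d(\lambda\times\lambda)$ for all $\psi\in V$.
Since $\Gamma$ is abelian, each $\lambda_\gamma$ is invariant. So for $\phi\in V$ and any $J$, the
Cauchy--Schwarz inequality gives
\[
Q(\phi)=Q(M_J\phi)\le\lim_{N\to\infty}\E_{\gamma\in\Phi_N}\int|M_J\phi|^2\,d\lambda_\gamma
=\|M_J\phi\|^2 .
\]
Letting $J\to\infty$, we see that the Hermitian form $\|P\phi\|^2-Q(\phi)$ is nonnegative. Its zeros
therefore form a linear subspace. This subspace contains every $f\otimes\overline f$, and by
polarization these functions span $V$.
\end{proof}

\begin{lemma}\label{lem:plus}
If $\rho$ is an admissible measure on $X^{[m]}$, then $\rho^+$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:plus} it is enough to show that $\lambda\times\lambda$ is admissible when $\lambda$ is
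ergodic and face-symmetric. Each $\lambda_\gamma$ is then face-symmetric. Indeed, for $i\le m$ its
images under $L_i$ and $U_i$ are $((L_i)_*\lambda)_\gamma$ and $((U_i)_*\lambda)_\gamma$, and for
$i=m+1$ both images are $\lambda$.

Let $F(y)=\prod_{\eps\in[m]}f_\eps(y_\eps)$, with the $f_\eps$ taken from a fixed countable dense
subset of $C(X)$, and let $\phi=F\circ L_i-F\circ U_i$ with $1\le i\le m+1$. Then
$\int\phi\,d\lambda_\gamma=0$ for all $\gamma$, so $P\phi=0$ by Lemma~\ref{lem:identity} with
$Y=X^{[m]}$. As $\int\phi\,d\nu_v=\int M_N\phi\,d\nu_v$ for all $v\in X^{[m+1]}$, property~\ref{E3}
gives
\[
\int\Big|\int\phi\,d\nu_v\Big|\,d(\lambda\times\lambda)(v)
\le\int|M_N\phi|\,d(\lambda\times\lambda)\longrightarrow0 .
\]
So for almost every $v$, the measures $(L_i)_*\nu_v$ and $(U_i)_*\nu_v$ give the same integral to
each of the countably many functions $F$. These functions span a dense subspace of $C(X^{[m]})$, so
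the two measures are equal.
\end{proof}

\subsection{Regular points and good sets}\label{ss:good}

\begin{definition}
A point $y\in X^{[m]}$ is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $y\in\supp\nu_y\subset\omega(y)$;
\item\label{R2} $(L_i)_*\nu_y=(U_i)_*\nu_y=\nu_{U_iy}$ for $1\le i\le m$.
\end{enumerate}
\end{definition}

The regular points form a Borel set, because \ref{R1} can be tested on a countable base of open sets
and \ref{R2} equates Borel maps.

\begin{lemma}\label{lem:regular}
If $\rho$ is admissible, then $\rho$-almost every point is regular.
\end{lemma}

\begin{proof}
By~\ref{E3} we may assume that $\rho$ is ergodic and face-symmetric. Apply~\ref{E2} to $\rho$ and to
the ergodic measures $(U_i)_*\rho$. For almost every $y$ we get $\nu_y=\rho$ and
$\nu_{U_iy}=(U_i)_*\rho$, and hence~\ref{R2}. Almost every $y$ lies in $\supp\rho$. Finally, let $O$
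be a basic open set with $\rho(O)>0$. The set of $y$ with $T^\gamma y\in O$ for infinitely many
$\gamma$ is invariant. As $\Gamma$ is infinite, it has measure at least $\rho(O)$ by Fatou's lemma,
and so it has measure $1$. Thus $\supp\rho\subset\omega(y)$ for almost every $y$.
\end{proof}

We now want compact sets of regular points on which $y\mapsto\nu_y$ is continuous, and we want a
point of such a set to land in another one, with high probability, when a random face is attached
to it. Put $\eta=1/(k+2)$.

\begin{definition}
\emph{Good} subsets of $X^{[m]}$ are defined for $m=k,k-1,\dots,0$ in turn. A set $K\subset X^{[m]}$
is good if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $K$ is compact, its points are regular, and the restriction of $y\mapsto\nu_y$ to $K$
is continuous;
\item\label{G2} when $m<k$, there is a good set $K^+\subset X^{[m+1]}$ such that
\[
\nu_y\big(\{x:(y,x)\notin K^+\}\big)\le\eta\qquad\text{for every }y\in K .
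\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
Let $0\le m\le k$, let $\rho$ be an admissible measure on $X^{[m]}$ and let $\theta>0$. Then some good
set $K\subset X^{[m]}$ has $\rho(K)>1-\theta$.
\end{lemma}

\begin{proof}
We use downward induction on $m$. For $m=k$, apply Lusin's theorem to the set of regular points,
which has full measure by Lemma~\ref{lem:regular}. For $m<k$, Lemma~\ref{lem:plus} and the induction
hypothesis provide a good set $K^+\subset X^{[m+1]}$ with
\[
\int\nu_y\big(\{x:(y,x)\notin K^+\}\big)\,d\rho(y)=1-\rho^+(K^+)<\eta\theta .
\]
By Markov's inequality and Lemma~\ref{lem:regular}, the regular points at which the integrand is at
most $\eta$ form a Borel set of measure greater than $1-\theta$. Apply Lusin's theorem to this set.
\end{proof}

\subsection{Building the cube level by level}\label{ss:build}

\begin{definition}\label{def:anchor}
Let $0\le m\le k$ and $w,z\in X^{[m]}$. We say that $w$ is \emph{anchored at} $z$ if there are
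$t_1,t_2,\ldots\in\Gamma$, not necessarily distinct, such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $T^{t_n}w\to z$, and $z$ belongs to a good set $K_0\subset X^{[m]}$;
\item\label{A2} for each $1\le i\le m$, there is a good set $K_i\subset X^{[m-1]}$ that contains
$T^{t_n}U_iw$ for all $n$.
\end{enumerate}
\end{definition}

\begin{lemma}[Cube criterion]\label{lem:criterion}
If $w\in X^{[m]}$ is anchored at $z$, then $w$ is an Erd\H{o}s cube, $\supp\nu_z\subset\omega(w)$, and
\begin{equation}\label{eq:faces}
\nu_{U_iw}=(U_i)_*\nu_z\qquad(1\le i\le m).
\end{equation}
\end{lemma}

\begin{proof}
The point $z$ is regular, so $\supp\nu_z\subset\omega(z)\subset\omega(w)$ by \ref{R1}
and~\eqref{eq:omega}. The points $T^{t_n}U_iw$ of the compact set $K_i$ converge to $U_iz$, which
therefore lies in $K_i$. Using \ref{E1}, \ref{G1} and \ref{R2} in this order, we get
\[
\nu_{U_iw}=\lim_{n\to\infty}\nu_{T^{t_n}U_iw}=\nu_{U_iz}=(U_i)_*\nu_z=(L_i)_*\nu_z .
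\]
The regular point $T^{t_1}U_iw$ lies in the invariant set $\supp\nu_{U_iw}$, and hence so does $U_iw$.
Consequently
\[
U_iw\in\supp\big((L_i)_*\nu_z\big)=L_i(\supp\nu_z)\subset L_i(\omega(w))\subset\omega(L_iw).\qedhere
\]
\end{proof}

\begin{proposition}[Induction step]\label{prop:step}
Let $m<k$, and let $w\in X^{[m]}$ be anchored at $z$. Then there are $x,x'\in X^{[m]}$ such that
$(w,x)$ is anchored at $(z,x')$.
\end{proposition}

\begin{proof}
Let $(t_n)$ and $K_0,\dots,K_m$ be as in Definition~\ref{def:anchor}, and let $K_0^+,\dots,K_m^+$ be
the good sets supplied by~\ref{G2}. The measure $\nu_z$ is ergodic and face-symmetric, so
Lemma~\ref{lem:good} gives a good set $K\subset X^{[m]}$ with $\nu_z(K)>1-\eta$. For $x\in X^{[m]}$
and $n\ge1$, consider the $m+2$ conditions
\begin{align}
(z,\ T^{t_n}x)&\in K_0^+,\label{eq:c1}\\
(T^{t_n}U_iw,\ T^{t_n}U_ix)&\in K_i^+\qquad(1\le i\le m),\label{eq:c2}\\
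T^{t_n}x&\in K.\label{eq:c3}
\end{align}

Fix $n$ and let $x$ be random with distribution $\nu_z$. Then $T^{t_n}x$ also has distribution
$\nu_z$. So \eqref{eq:c3} fails with probability at most $\eta$, and so does \eqref{eq:c1},
by~\ref{G2} at the point $z\in K_0$. For \eqref{eq:c2}, put $y=T^{t_n}U_iw\in K_i$. The distribution
of $T^{t_n}U_ix$ is $(U_i)_*\nu_z$, which equals $\nu_y$ by \eqref{eq:faces} and~\ref{E1}. By~\ref{G2}
at $y$, this condition too fails with probability at most $\eta$. Hence all the conditions hold with
probability at least $1-(m+2)\eta\ge\eta$.

By Fatou's lemma, some $x$ satisfies \eqref{eq:c1}--\eqref{eq:c3} for infinitely many $n$. Keep only
these $n$, and pass to a further subsequence along which $T^{t_n}x$ converges to a point $x'$. Then
$T^{t_n}(w,x)\to(z,x')$, and $(z,x')\in K_0^+$ by~\eqref{eq:c1}, because $K_0^+$ is closed. This
is~\ref{A1} for $(w,x)$. The upper faces of $(w,x)$ are $(U_iw,U_ix)$ for $i\le m$ and $x$ for
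$i=m+1$, so \ref{A2} is given by \eqref{eq:c2} and~\eqref{eq:c3}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:proof}

By Lemma~\ref{lem:good}, some good subset of $X$ has $\mu$-measure greater than $1-\mu(E)$, and so it
contains a point $a'\in E$. The orbit of $a$ is dense in $X$ and \ref{A2} is empty for $m=0$, so $a$
is anchored at $a'$. Applying Proposition~\ref{prop:step} $k$ times, we obtain $w,z\in X^{[k]}$ such
that $w$ is anchored at $z$, $w_{\vec0}=a$ and $z_{\vec0}=a'$. By Lemma~\ref{lem:criterion}, $w$ is an
Erd\H{o}s cube.

Since $z\in\supp\nu_z$, the open set $\{y:y_{\vec0}\in E\}$ has positive $\nu_z$-measure. By face
symmetry, adjacent vertices have the same distribution under $\nu_z$, and hence all vertices do. So
the open set $\{y:y_{\vec1}\in E\}$ also has positive measure, and it meets
$\supp\nu_z\subset\omega(w)$. Thus $T^sw_{\vec1}\in E$ for some $s\in\Gamma$, and
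Lemma~\ref{lem:greedy} completes the proof.\qed

\subsection{Comments on the proof}\label{ss:comments}

\subsubsection*{Structure of the induction}
The cube $w$ is never required to be regular or to lie in the support of a measure. Such demands are
made only of its upper faces and of the auxiliary cube $z$. Of the point $a$, the construction of $w$
uses only that its orbit is dense. The sets $K_i^+$ do not depend on $n$ because the bound
in~\ref{G2} holds at every point of $K_i$. No independence between different times $t_n$ is needed.

\subsubsection*{Ingredients}
Apart from elementary measure theory and topology, we have quoted only the four results in
Section~\ref{ss:prelim}. The commutativity of $\Gamma$ matters in Lemma~\ref{lem:greedy} and in
Section~\ref{ss:sym}. Its infinitude is used in Lemma~\ref{lem:regular}.

\subsubsection*{Relation to earlier work}
Erd\H{o}s cubes, the extraction of a sumset from them, and the fact that almost every point for a
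cubic measure is an Erd\H{o}s cube are due to Kra, Moreira, Richter and Robertson~\cite{KMRR}. So is
the idea that continuity of the ergodic decomposition allows the first vertex to be prescribed. The
results of Section~\ref{ss:sym} are in substance those of Host and Kra~\cite{HK}. Our use of Fatou's
lemma is a weak form of the argument behind Bergelson's intersectivity lemma~\cite{Ber}.

The closest work is that of Li and Su~\cite{LS}. From it we take the plan of attaching one random
face at a time while keeping an ergodic face-symmetric measure whose face marginals have the upper
faces of $w$ in their supports. To carry these properties to the next level, they use relative
products over Kronecker factors, a lemma on generic pairs, a lifting of generic points to the
Kronecker group, and two lemmas on supports \cite[Sections~2.5, 2.6 and~2.8]{LS}. Here all of this is
replaced by Lemmas~\ref{lem:plus}, \ref{lem:good} and~\ref{lem:criterion} and
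Proposition~\ref{prop:step}. They also treat the last level separately, by a weak mixing estimate and
nested boxes \cite[Section~2.7]{LS}. We avoid that step by running the induction once more and
allowing the shift $s$. To our knowledge, the good sets and the anchoring of $w$ at a second cube are
new, even for $k=2$.

\end{document}
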